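# The exact range of the no-go theorem for locally covariant U(1) gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benini, Dappiaggi, Hack and Schenkel proved that no proper quotient of the quantum theory of U(1)-connections satisfies the locality axiom on all globally hyperbolic spacetimes. We give a necessary and sufficient condition for such a quotient to exist on an arbitrary category of backgrounds. Local quotients exist on the class of spacetimes in whose Cauchy surfaces every closed oriented hypersurface separates. We find the unique largest enlargement of this class on which they exist. Adding any one further background forces the theory, and every extension of it, to vanish everywhere. We also classify the local quotients on the separating class. The simple regular ones correspond to characteristic classes of degree $m-2$ in spacetime dimension $m$, which for $m=4$ is the Witten effect. Finally, we show that classical four-dimensional Yang–Mills theory with a compact connected group satisfies the locality axiom if and only if the group is semisimple.

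## 1. Introduction

Fix $m\ge2$. Let $\mathsf P_m$ be the following category from [1]. An object $\Xi=(M,P)$ is a principal U(1)-bundle $P$ over a nonempty, oriented, time-oriented, globally hyperbolic $m$-manifold $M$ with a finite good cover. A morphism is a bundle map covering an isometric embedding that preserves both orientations and has open, causally compatible image.

The paper [1] constructs a functor $\mathfrak{PS}$ from $\mathsf P_m$ to presymplectic Abelian groups, and its quantization $\mathfrak A=\mathfrak{CCR}\circ\mathfrak{PS}$. The *locality axiom* of [2] asks that every morphism act injectively.

A **local quotient** of $\mathfrak A$ on a subcategory $\mathsf C$ is given by closed two-sided ideals $I(\Xi)\subseteq\mathfrak A(\Xi)$ such that
$$\mathfrak A(f)^{-1}I(\Xi_2)=I(\Xi_1)\qquad\text{for every }f:\Xi_1\to\Xi_2\text{ in }\mathsf C.$$
This says exactly that $\mathfrak A/I$ is a functor satisfying the locality axiom. The quotient is **proper** if all its algebras are nonzero. Local quotients of $\mathfrak{PS}$ are defined in the same way, using subgroups of the presymplectic radicals.

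### Previous results

The main theorem of [1] (Theorems 4.13 and 5.3) states that $\mathfrak{PS}$ has no local quotient on $\mathsf P_m$, and $\mathfrak A$ has no proper one. For $m\ge3$ the same holds on the connected objects. For $m\geq 3$ the proof uses one diagram, built from the trivial bundle over $\mathbb R\times S^1\times S^{m-2}$. The same paper shows that $\mathfrak A(f)$ is injective exactly when $f$ is injective on $H^2_c$.

Benini [3] proved the analogous no-go theorem for Maxwell $k$-forms. Becker, Schenkel and Szabo [4] extended the injectivity criterion to differential cohomology; see also [5]. Sanders, Dappiaggi and Hack [6] traced the failure of locality to Gauss' law.

Locality has been recovered inside one fixed spacetime and on connected two-dimensional spacetimes [1], by assuming that cohomology groups vanish [7], and by omitting the Aharonov–Bohm observables [8, 9]. To my knowledge, there was no necessary and sufficient condition for a local quotient to exist, and no classification of local quotients.

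### New results

Put $H(\Xi)=H_{m-2}(M;\mathbb R)$. A smooth spacelike Cauchy surface $\Sigma$ is a deformation retract of $M$. It gives an intersection pairing $\gamma\cdot x$ between $H_1(M;\mathbb Z)$ and $H(\Xi)$. Flowing along a timelike vector field shows that the pairing is independent of $\Sigma$. Set
$$\operatorname{Rad}(\Xi)=\{x\in H(\Xi):\gamma\cdot x=0\text{ for all }\gamma\}.$$

Let $\mathcal R$ be the degree $m-2$ part of $\mathbb R[c,p_1,p_2,\dots]$, where $\deg c=2$ and $\deg p_i=4i$. Let $V=\mathcal R^*$. Substituting $c_1(P)$ and $p_i(TM)$ into $u\in\mathcal R$ gives a class $u(\Xi)\in H^{m-2}(M;\mathbb R)$. Define
$$\beta_\Xi:H(\Xi)\to V,\qquad \beta_\Xi(x)(u)=\langle u(\Xi),x\rangle .$$
Every morphism satisfies $\beta_{\Xi_2}\circ f_*=\beta_{\Xi_1}$.

**Definition.** An object is **separating** if $\operatorname{Rad}(\Xi)=H(\Xi)$. It is **tame** if $\ker\beta_\Xi\subseteq\operatorname{Rad}(\Xi)$. A full subcategory of $\mathsf P_m$ is **rich** if either

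- (I) it contains all separating objects, or
- (II) $m\ge3$, its objects are connected, and it contains all connected separating objects.

An object is separating exactly when every connected closed oriented hypersurface of $\Sigma$ separates its component. This holds whenever $H_1(M;\mathbb R)=0$. It also holds for causally convex regions of Minkowski space, including the Aharonov–Bohm spacetime of [1, §7].

**Theorem 1 (sharp no-go theorem).** For a rich subcategory $\mathsf C$, the following are equivalent.

- (a) Every object of $\mathsf C$ is tame.
- (b) $\mathfrak{PS}$ has a local quotient on $\mathsf C$.
- (c) $\mathfrak A$ has a proper local quotient on $\mathsf C$.
- (d) There is a functor $\mathfrak B$ from $\mathsf C$ to unital complex algebras and injective unital homomorphisms, not identically zero, with a natural unital homomorphism $\mathfrak A\to\mathfrak B$.

The trivial bundle over $\mathbb R\times S^1\times S^{m-2}$ is not tame, so Theorem 1 contains both no-go theorems of [1].

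By Poincaré duality, $\Xi$ is tame exactly when the image of $H_c^{m-2}(\Sigma;\mathbb R)\to H^{m-2}(\Sigma;\mathbb R)$ consists of classes $u(\Xi)$. For odd $m$, tame therefore means separating. For $m=4$ and $\Sigma$ compact and connected, it means that either $b_1(\Sigma)=0$, or $b_1(\Sigma)=1$ and $c_1(P)$ is not torsion. Thus the obstruction depends on the bundle as well as on the spacetime.

The group $\mathfrak{PS}(\Xi)$ contains a natural copy of
$$Q(\Xi)=\mathbb R/\mathbb Z\oplus H(\Xi)$$
(Lemma 5). The Weyl generator $W(s,0)$ represents the constant $e^{2\pi is}$, and $W(0,x)$ is the exponentiated electric flux through $x$. Call a quotient **normalized** if $W(s,0)=e^{2\pi is}1$ in it. Pontryagin duals, written with a hat, always refer to the discrete topology.

**Theorem 2 (classification).** Let $\mathsf S$ be the category of all separating objects or, if $m\geq3$, alternatively the category of all connected separating objects.

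1. Local quotients of $\mathfrak A$ on $\mathsf S$ correspond bijectively to closed subsets $Y\subseteq(\mathbb R/\mathbb Z\oplus V)^\wedge$. The joint spectrum of the $W(s,x)$ on $\Xi$ is $\{\chi\circ(\mathrm{id}\oplus\beta_\Xi):\chi\in Y\}$.

2. Consider the normalized proper local quotients on $\mathsf S$ whose algebras are simple and which are *regular*, meaning that every map $t\mapsto W(0,tx)$ is continuous. They correspond bijectively to elements $u\in\mathcal R$. The quotient $\mathfrak A_u$ is defined by the relations
$$W(s,x)=e^{2\pi is+i\langle u(\Xi),x\rangle}\,1.$$

3. Let $m=4$, and let $\mathsf C$ be any rich category of tame objects. Let $\Gamma_{\mathsf C}\subseteq\mathbb Q$ be generated by the numbers $r$ for which some non-separating $\Xi\in\mathsf C$ and some $\gamma\in H_1(M;\mathbb Z)$ satisfy $\gamma\cdot x=r\langle c_1(P),x\rangle$ for all $x$. Normalized local quotients on $\mathsf C$ correspond bijectively to closed $\Gamma_{\mathsf C}$-invariant subsets of the Bohr compactification of $\mathbb R$.

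For $m=4$, write $u=\frac{\theta}{2\pi}c$. Part 2 then says that electric charge equals $\theta/2\pi$ times magnetic charge. This is Witten's relation [10], obtained here from the locality axiom.

Both theorems rest on a criterion that holds for every subcategory $\mathsf C$. Call a family of linear subspaces $L(\Xi)\subseteq H(\Xi)$ **saturated** if $f_*^{-1}L(\Xi_2)=L(\Xi_1)$ for all $f$ in $\mathsf C$. Intersections of saturated families are saturated, so there is a smallest one, $K_{\mathsf C}$.

**Theorem 3.** On any subcategory $\mathsf C\subseteq\mathsf P_m$, each of (b) and (c) is equivalent to
$$K_{\mathsf C}(\Xi)\subseteq\operatorname{Rad}(\Xi)\quad\text{for all }\Xi\in\mathsf C.\tag{1}$$

Finally, let $m=4$ and replace U(1) by a compact connected Lie group $G$. Write its Lie algebra as $\mathfrak z\oplus\mathfrak s$, with $\mathfrak z$ central and $\mathfrak s$ semisimple. Let $\mathrm{Obs}(\Xi)$ be the algebra of complex functions $O$ on smooth Yang–Mills solutions with the following property: there is a compact set such that $O(A)=O(A')$ whenever $A$ and $A'$ are gauge equivalent near that set. Pulling back solutions makes $\mathrm{Obs}$ a covariant functor.

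**Theorem 4.** $\mathrm{Obs}(f)$ is injective if and only if $\mathfrak z=0$ or $f_*:H_2(M_1;\mathbb R)\to H_2(M_2;\mathbb R)$ is injective. In particular, for semisimple $G$, the functor $\mathrm{Obs}$ and all its subfunctors satisfy the locality axiom on all spacetimes.

Theorem 4 is classical and makes no claim about quantum Yang–Mills theory.

## 2. Fluxes and ideals

We recall what we need from [1]. Identify the Lie algebra of U(1) and its dual with $\mathbb R$, so that gauge transformations shift connections by closed forms with integer periods. Let $\Delta^\pm$ be the retarded and advanced Green operators of $\Box=d\delta+\delta d$, and put $\Delta=\Delta^+-\Delta^-$. They commute with $d$ and $\delta$.

- **(F1)** [1, §§3–4]. Elements of $\mathfrak{PS}(\Xi)$ are represented by compactly supported sections $\varphi$ of the vector dual of the bundle of connections. The linear part $\varphi_V$ can be any compactly supported coclosed 1-form that pairs integrally with closed 1-forms with integer periods. One divides by the constant sections $a\mathbf 1$ with $\int a\,\mathrm{vol}\in\mathbb Z$, and by the sections $\mathcal F^*d\eta$ with $\eta\in\Omega^1_c(M)$. Here $\mathcal F^*$ is the formal adjoint of the curvature. It is natural, and $(\mathcal F^*\zeta)_V=-\delta\zeta$. The form $\tau(\varphi,\psi)$ is a fixed nonzero multiple of $\langle\varphi_V,\Delta\psi_V\rangle$.

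- **(F2)** [1, Proposition 3.4]. If $\tau(\varphi,\psi)\in2\pi\mathbb Z$ for all $\varphi$, then $\psi_V=\delta\zeta$ for a closed $\zeta\in\Omega_c^2(M)$.

- **(F3)** [1, Appendix A]. $\mathfrak{CCR}(B,\tau)$ is the universal $C^*$-algebra generated by unitaries with $W(b)W(b')=e^{-i\tau(b,b')/2}W(b+b')$. It is nonzero, and $\mathfrak{CCR}$ preserves injectivity of morphisms.

By (F1) and Poincaré duality, there is a natural surjection
$$w:\mathfrak{PS}(\Xi)\to H_1(M;\mathbb Z)/\text{torsion}$$
defined by $\langle\varphi_V,\eta\rangle=\int_{w(\varphi)}\eta$ for closed $\eta$. The next lemma is the familiar commutation relation between Wilson loops and electric fluxes.

**Lemma 5.** There is a natural embedding $Q(\Xi)\subseteq\mathfrak{PS}(\Xi)$ such that
$$\tau(\varphi,(s,x))=w(\varphi)\cdot x.\tag{2}$$
Both $w$ and $\tau$ vanish on $Q(\Xi)$. Moreover, $Q(\Xi)$ contains every $\psi$ with $\tau(\mathfrak{PS}(\Xi),\psi)\subseteq2\pi\mathbb Z$.

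*Proof.* Let $\zeta\in\Omega^2_c(M)$ be closed and Poincaré dual to $x$. The forms $\alpha^\pm=\delta\Delta^\pm\zeta$ satisfy $d\alpha^\pm=\zeta$.

Take $\Sigma$ to the future of $\operatorname{supp}\zeta$. Then $\alpha^-$ vanishes near $\Sigma$, and $\alpha^+|_\Sigma$ is closed and compactly supported. For each closed $(m-2)$-form $\omega$, Stokes' theorem on $J^-(\Sigma)$ gives
$$\int_M\zeta\wedge\omega=\pm\int_\Sigma\alpha^+\wedge\omega.$$
So the closed form $\Delta\delta\zeta=\alpha^+-\alpha^-$ restricts to a Poincaré dual of $x$ in $\Sigma$. Its period on $\gamma$ is $\pm\gamma\cdot x$. Hence $\tau(\varphi,\mathcal F^*\zeta)=\kappa\,w(\varphi)\cdot x$, where $\kappa\ne0$ depends only on $m$ and the coupling constant.

Send $(s,x)$ to $a\mathbf 1+\mathcal F^*\zeta/\kappa$, where $\int a\,\mathrm{vol}\equiv s$. By (F1), this map is well defined and natural. It satisfies (2).

If the image of $(s,x)$ is zero, taking linear parts gives $\delta(\zeta-d\eta)=0$ for some $\eta\in\Omega^1_c(M)$. Then $\Box(\zeta-d\eta)=0$, and compact support forces $\zeta=d\eta$. Thus $x=0$, and then $s=0$.

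Elements of $Q(\Xi)$ have coexact linear part. So $w$ vanishes on $Q(\Xi)$, and by (2) so does $\tau$. Finally, for $\psi$ as in (F2), the section $\psi+\mathcal F^*\zeta$ has zero linear part, so it has the form $a\mathbf 1$. ∎

The next lemma uses the standard averaging argument for twisted group algebras; compare [11].

**Lemma 6.** Let $(B,\tau)$ be a presymplectic Abelian group, and put $Z=\{b:\tau(B,b)\subseteq2\pi\mathbb Z\}$. Let $Q\supseteq Z$ be a subgroup on which $\tau$ vanishes, so that $C(\widehat Q)\subseteq\mathfrak{CCR}(B,\tau)$. Send a closed ideal $I$ to the zero set of $I\cap C(\widehat Q)$. This is a bijection onto the closed subsets of $\widehat Q$ invariant under multiplication by all characters $e^{i\tau(b,\cdot)}$, $b\in B$.

*Proof.* The compact group $\widehat B$ acts by $\alpha_\chi W(b)=\chi(b)W(b)$. Conjugation by $W(b)$ is $\alpha_\chi$ with $\chi=e^{-i\tau(b,\cdot)}$. Hence the zero set is invariant.

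These characters form a subgroup with annihilator $Z$, so they are dense in $Z^\perp$. Every closed ideal $I$ is therefore $Z^\perp$-invariant. For $a\in I$, the Fourier coefficient
$$a_b=\int_{Z^\perp}\overline{\chi(b)}\,\alpha_\chi(a)\,d\chi$$
lies in $I$. It also lies in $W(b)C(\widehat Q)$, as one checks on generators. Approximating an approximate identity on $Z^\perp$ by trigonometric polynomials shows that $a$ lies in the closed span of the $a_b$. So $I$ is generated by $I\cap C(\widehat Q)$, which proves injectivity.

Let $J\subseteq C(\widehat Q)$ be the ideal of an invariant closed set. Each $W(b)$ normalizes $J$, so the closed span $I$ of the sets $W(b)J$ is a two-sided ideal. Averaging over $Q^\perp$ fixes $C(\widehat Q)$ and maps $I$ into $J$. Hence $I\cap C(\widehat Q)=J$. ∎

**Proposition 7.** On any subcategory $\mathsf C$, local quotients of $\mathfrak A$ correspond bijectively to families of closed sets $Y(\Xi)\subseteq\widehat{Q(\Xi)}$ such that:

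- (i) $Y(\Xi)$ is invariant under the characters $(s,x)\mapsto e^{i\gamma\cdot x}$, for $\gamma\in H_1(M;\mathbb Z)$;
- (ii) $Y(\Xi_1)=\{\chi\circ(\mathrm{id}\oplus f_*):\chi\in Y(\Xi_2)\}$ for every $f:\Xi_1\to\Xi_2$.

*Proof.* Lemmas 5 and 6 identify closed ideals with closed sets satisfying (i). A function on $\widehat{Q(\Xi_1)}$ lies in $\mathfrak A(f)^{-1}I(\Xi_2)$ exactly when it vanishes on the right side of (ii), which is compact. So (ii) is equivalent to $\mathfrak A(f)^{-1}I(\Xi_2)=I(\Xi_1)$. ∎

**Lemma 8.** Let $\pi:\mathfrak A\to\mathfrak B$ be a natural unital homomorphism on $\mathsf C$, with every $\mathfrak B(f)$ injective and unital. Then $\pi W(0,x)=1$ for all $x\in K_{\mathsf C}(\Xi)$. If $K_{\mathsf C}(\Xi)\not\subseteq\operatorname{Rad}(\Xi)$, then $\mathfrak B(\Xi)=0$.

*Proof.* The sets
$$L(\Xi)=\{x:\pi W(0,tx)=1\text{ for all }t\in\mathbb R\}$$
are linear subspaces. They form a saturated family because $\mathfrak B(f)$ is injective. Hence $L\supseteq K_{\mathsf C}$.

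Suppose $K_{\mathsf C}(\Xi)\not\subseteq\operatorname{Rad}(\Xi)$. By rescaling, choose $x\in K_{\mathsf C}(\Xi)$ and $\varphi$ with $e^{iw(\varphi)\cdot x}=-1$. As in [1, Theorem 5.3], conjugate the relation $\pi W(0,x)=1$ by $\pi W(\varphi)$. This gives $-1=1$ in $\mathfrak B(\Xi)$. ∎

*Proof of Theorem 3.* Assume (1). By (2), the subgroups $0\oplus K_{\mathsf C}(\Xi)$ lie in the radicals of $\tau$, and morphisms preserve them.

Suppose $\mathfrak{PS}(f)\psi\in0\oplus K_{\mathsf C}(\Xi_2)$. Since $\mathfrak{PS}(f)$ preserves $\tau$, the element $\psi$ lies in the radical. Lemma 5 gives $\psi=(s,x)$. Then $s=0$ and $f_*x\in K_{\mathsf C}(\Xi_2)$, so $x\in K_{\mathsf C}(\Xi_1)$. This proves (b).

Applying $\mathfrak{CCR}$ and (F3) shows that (b) implies (c). Lemma 8 shows that (c) implies (1). ∎

## 3. Building spacetimes from compact pieces

Put $n=m-1$. A **block** is a compact oriented $n$-manifold $X$ with a U(1)-bundle, such that every component has nonempty boundary and the intersection pairing $H_1(X)\times H_{n-1}(X)\to\mathbb Z$ vanishes.

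By Lefschetz duality, the pairing vanishes exactly when the boundary components span $H_{n-1}(X;\mathbb Q)$. Equivalently, $H_1(\partial X;\mathbb Q)\to H_1(X;\mathbb Q)$ is onto. A **block in $\Xi$** is a block embedded in a smooth spacelike Cauchy surface, with the induced orientation and bundle.

Every cylinder $S\times[0,1]$ over a closed oriented $(n-1)$-manifold with a bundle is a block. The following operations preserve blocks:

- joining two different components by an oriented 1-handle;
- for $n\ge2$, removing an open ball, or taking the connected sum of connected blocks.

For $n\le2$ this is clear, since blocks are unions of intervals or of genus-zero surfaces. For $n\ge3$, the first homology of the result is generated by that of the pieces, and boundary loops can be chosen to avoid the attaching discs. The bundles can be glued because they are trivial over discs.

The following lemma is a variant of the deformation argument of Fulling, Narcowich and Wald [12].

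**Lemma 9.** Let $X_1,\dots,X_k$ be blocks in $\Xi_1,\dots,\Xi_k$, where $k\ge0$. Suppose they are embedded disjointly in a block $X'$, compatibly with orientations and bundles. Then there are separating objects $\Xi'$ and $\Xi_{X_i}$, and morphisms
$$\Xi_i\longleftarrow\Xi_{X_i}\longrightarrow\Xi'.$$
The object $\Xi_{X_i}$ has Cauchy surface $\operatorname{int}X_i$. The object $\Xi'$ has as Cauchy surface $X'$ with an open collar attached. On these surfaces the morphisms are the given inclusions.

*Proof.* Consider a metric $-\ell\,dt^2+h_t$ on a product $\mathbb R\times\Sigma$, with $\ell>0$ and $h_t$ Riemannian. For open $U\subseteq\Sigma$, the hypersurface $\{0\}\times U$ is acausal. Its Cauchy development $D(U)$ is therefore open and globally hyperbolic [13, Lemma 14.43]. It is causally convex and has Cauchy surface $U$.

The vertical lines are inextendible and timelike, so $D(U)\subseteq\mathbb R\times U$. A causal curve from a point of $D(U)$ towards $\{t=0\}$ stays in $D(U)$ until it reaches $U$. Hence $D(U)$ equals the development of $U$ computed inside $\mathbb R\times U$. In particular, it depends only on the metric there.

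By [14, Theorem 1.2], each $M_i$ has this product form, with the given Cauchy surface at $t=0$. Identify $P_i$ with the pull-back of its restriction to that surface.

Let $\Sigma'$ be $X'$ with an open collar attached. Use a partition of unity to extend $\ell$ and $h_t$ from the disjoint closed sets $\mathbb R\times X_i$ to $\mathbb R\times\Sigma'$, keeping both positive. Let $\Xi'$ be $D(\Sigma')$ with the bundle pulled back from $\Sigma'$.

The development $D(\operatorname{int}X_i)$ is the same in $M_i$ and in $\mathbb R\times\Sigma'$. It defines $\Xi_{X_i}$ and both morphisms. Each new spacetime is diffeomorphic to the product of $\mathbb R$ with the interior of a block. So it has a finite good cover and is separating. ∎

From now on, bordism means oriented bordism of manifolds with U(1)-bundles. We use two classical facts [15, 16].

- **(T1)** Every class in $H_{n-1}(\Sigma;\mathbb Z)$ of an oriented $n$-manifold is represented by an embedded closed oriented hypersurface.
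- **(T2)** Characteristic numbers identify $\Omega^{SO}_{m-2}(BU(1))\otimes\mathbb R$ with $V$. In particular, if all these numbers vanish for a manifold with a bundle, some positive multiple of it is null-bordant.

For a closed oriented hypersurface $S\subset\Sigma$, we have $TM|_S\cong TS\oplus\mathbb R^2$. Thus $\beta_\Xi[S]$ is the vector of characteristic numbers of $(S,P|_S)$.

**Lemma 10.** Let $n\ge2$. A connected, null-bordant $(n-1)$-manifold $S$ with a bundle bounds a connected block.

*Proof.* For $n=2$, use a disc. For $n=3$, the bundle has degree zero and is trivial, so use a handlebody.

For $n\ge4$, take a connected null-bordism and represent generators of its fundamental group by disjoint interior circles. Their normal bundles are trivial, and so is the U(1)-bundle near them. Surgery on these circles gives a simply connected null-bordism over which the bundle extends. This is a block. ∎

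## 4. Proof of the sharp no-go theorem

**Proposition 11.** If $\mathsf C$ is rich, then $K_{\mathsf C}(\Xi)=\ker\beta_\Xi$ for every $\Xi\in\mathsf C$.

*Proof.* Write $K=K_{\mathsf C}$. The family $\ker\beta$ is saturated, so $K\subseteq\ker\beta$.

For the converse, Lemma 9 and saturation give the following rule.

> $(*)$ Let $X$ be a block in $\Xi\in\mathsf C$, embedded in a block $X'$. In case (II), assume that both blocks are connected. Then a class in $H_{n-1}(X;\mathbb R)$ maps into $K(\Xi)$ if and only if it maps into $K(\Xi')$.

*Step 1. Let $n\ge2$. If $S\subset\Sigma$ is a connected, closed, oriented, null-bordant hypersurface, then $[S]\in K(\Xi)$.*

Take $X=S\times[0,1]\subset\Sigma$. Form $X'$ by attaching the block from Lemma 10 to one end. Then $[S]=0$ in $X'$, and $(*)$ applies.

*Step 2. Let $n\ge2$. Let $C_1,\dots,C_k$ be distinct boundary components of a connected block $X$ in $\Xi$. If their union is null-bordant, then $\sum_i[C_i]\in K(\Xi)$.*

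Take disjoint collars of the $C_i$ and join them successively by $k-1$ one-handles inside $X$. This is possible because removing a neighbourhood of an arc between distinct boundary components leaves a connected manifold connected.

The resulting submanifold is a bordism in $X$ from $\bigsqcup_i C_i$ to a connected hypersurface $S$. So $S$ is null-bordant and $[S]=\sum_i[C_i]$. Step 1 applies.

*Step 3. Reduction to a connected block.*

Characteristic classes are integral, so $\ker\beta_\Xi$ is spanned by integral classes. Let $x\neq0$ be one of them. By (T1), $x$ is carried by a tubular neighbourhood $X$ of a closed oriented hypersurface. This is a block in $\Xi$.

In case (II), $\Sigma$ is connected, so we can join the components of $X$ by 1-handles inside $\Sigma$. In case (I), join them by abstract 1-handles and use $(*)$ to replace $\Xi$ by $\Xi'$. This does not change $\beta(x)$. In both cases we may now assume that $X$ is connected.

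If $n=1$, then $X$ is an interval and $\beta$ is injective on $H_0(X;\mathbb R)$. So $x=0\in K(\Xi)$. Assume $n\ge2$ from here on.

*Step 4. Conclusion.*

Let $B_1,\dots,B_r$ be the boundary components of $X$. After multiplying $x$ by a positive integer, we can write $x=\sum_i a_i[B_i]$ with integers $a_i$. Since $\sum_i[B_i]=0$, we may take every $a_i\ge1$. By (T2), after a further multiplication, the disjoint union of $a_i$ copies of each $B_i$ is null-bordant.

Let $X'$ be the connected sum of $X$ with cylinders $B_i\times[0,1]$, one for each pair $(i,j)$ with $1\le j\le a_i$. This connected block contains $X^\circ$, the complement of an open ball in $X$. The block $X^\circ$ still carries the cycle $\sum_i a_i[B_i]$. Let $\Xi'$ be the object that Lemma 9 associates with $X^\circ\subset X'$.

The cylinder indexed by $(i,j)$ has a boundary component $C_{ij}$ isomorphic to $B_i$ with reversed orientation. Each $B_i\sqcup C_{ij}$ is null-bordant, and so is $\bigsqcup_{i,j}C_{ij}$. Step 2 gives
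$$\sum_i a_i[B_i]=\sum_{i,j}\big([B_i]+[C_{ij}]\big)-\sum_{i,j}[C_{ij}]\in K(\Xi').$$
By $(*)$, $x\in K(\Xi)$. ∎

*Proof of Theorem 1.* Theorem 3 and Proposition 11 show that (a), (b) and (c) are equivalent. Clearly (c) implies (d).

Suppose some object is not tame, and let $\mathfrak B$ be as in (d). By Lemma 8 and Proposition 11, $\mathfrak B$ vanishes on that object.

Any two objects of $\mathsf C$ are joined by a zigzag of morphisms: apply Lemma 9 to a ball in each, embedded disjointly in a larger ball. The source of an injective unital homomorphism is zero exactly when its target is zero. So $\mathfrak B$ vanishes on every object, a contradiction. ∎

## 5. Proof of the classification

**Part 1.** Put $Q_\infty=\mathbb R/\mathbb Z\oplus V$ and $b_\Xi=\mathrm{id}\oplus\beta_\Xi$. On separating objects, condition (i) of Proposition 7 is automatic. Since $\beta_{\Xi_2}\circ f_*=\beta_{\Xi_1}$, every closed $Y\subseteq\widehat{Q_\infty}$ defines a local quotient by
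$$Y(\Xi)=\{\chi\circ b_\Xi:\chi\in Y\}.$$

Conversely, take a local quotient on $\mathsf S$. By Lemma 8 and Proposition 11, the characters in $Y(\Xi)$ are trivial on $\ker b_\Xi$. We may therefore regard them as characters of $\operatorname{im}b_\Xi\subseteq Q_\infty$. Condition (ii) then says that, along each morphism, $Y(\Xi_1)$ is the set of restrictions of the elements of $Y(\Xi_2)$.

By (T2), there are finitely many closed manifolds with bundles whose characteristic numbers span $V$. Join the cylinders over them, together with a ball, by 1-handles to obtain a connected block $X_*$. By Lemma 9, $X_*$ is a block in an object $\Xi_*\in\mathsf S$. The map $b_{\Xi_*}$ is onto, so the only possible choice of $Y$ is $Y(\Xi_*)$.

Now let $\Xi\in\mathsf S$. Since $H(\Xi)$ is finite-dimensional, it is carried by a compact codimension-zero submanifold $X\subseteq\Sigma$, which we take connected if $\Sigma$ is. Remove a ball from each closed component of $X$; such components occur only for $n\geq2$. Then $X$ is a block and still carries all of $H(\Xi)$.

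Embed $X\sqcup X_*$ in a connected block by attaching 1-handles. Lemma 9 gives a diagram in $\mathsf S$:
$$\Xi\leftarrow\Xi_X\to\Xi'\leftarrow\Xi_{X_*}\to\Xi_*.$$
For the last three objects, $b$ is onto, so all three have the set $Y$. For the first two objects, $b$ has the same image. Hence $Y(\Xi)=Y(\Xi_X)$ is the set of restrictions of the elements of $Y$.

**Part 2.** By Lemma 6, the quotient algebra on a separating object is nonzero and simple exactly when $Y(\Xi)$ is a single point. Using $\Xi_*$, we see that this holds for all objects exactly when $Y=\{\chi\}$.

Normalization fixes $\chi$ on $\mathbb R/\mathbb Z$. Regularity says that $\chi|_V$ is continuous on each line. As $V$ is finite-dimensional, this means that $\chi(0,v)=e^{iv(u)}$ for a unique $u\in\mathcal R$. By the proof of Lemma 6, the ideal is generated by the stated relations.

**Part 3.** For $m=4$, we have $V=\mathbb R$ and $\beta_\Xi=\langle c_1(P),\cdot\rangle$. The group $\widehat V$ is the Bohr compactification of $\mathbb R$, with $r\in\mathbb R$ identified with $v\mapsto e^{irv}$.

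Take a normalized local quotient on $\mathsf C$. By Part 1, its restriction to the separating objects determines a closed set $Y\subseteq\widehat V$.

Let $\Xi\in\mathsf C$ be non-separating. Tameness forces $\beta_\Xi\ne0$. By (T1), there is a connected hypersurface $S$ with $\beta_\Xi[S]\ne0$. Let $X$ be a tubular neighbourhood of $S$. Both ends of $\Xi_X\to\Xi$ have surjective $b$, so the argument of Part 1 gives $Y(\Xi)=Y(\Xi_X)=Y$.

By tameness, each functional $x\mapsto\gamma\cdot x$ equals $r\beta_\Xi$ for a unique $r$. This number is rational because both functionals are integral. Condition (i), imposed at all non-separating objects, therefore says exactly that $Y$ is $\Gamma_{\mathsf C}$-invariant. Conversely, every closed invariant $Y$ defines a family satisfying (i) and (ii). ∎

### Consequences

*The theories $\mathfrak A_u$ retain the Aharonov–Bohm observables.* The defining ideal is invariant under $Q(\Xi)^\perp$. Weyl generators from different cosets of $Q(\Xi)$ are nonzero eigenvectors of this action with different characters. They therefore remain linearly independent in the quotient. This applies in particular to generators with different values of $w$.

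Causality and the time-slice axiom hold for $\mathfrak A$ by [1, Theorem 5.1], and both pass to local quotients. So $\mathfrak A_u$ satisfies locality, causality and the time-slice axiom on $\mathsf S$.

*Periodicity of $\theta$.* Let $m=4$. Add to $\mathsf S$ one object with Cauchy surface $S^1\times S^2$ and a bundle of degree one on $S^2$. Then $\Gamma_{\mathsf C}=\mathbb Z$. The quotient of $\widehat V$ by the closure of $\mathbb Z$ is the dual of $2\pi\mathbb Z$, a circle. Thus the minimal proper normalized local quotients are parametrized by $\theta\in\mathbb R/2\pi\mathbb Z$.

*Uniqueness on the largest class.* For $m=4$, allowing every nonzero degree on $S^1\times S^2$ gives $\Gamma_{\mathsf C}=\mathbb Q$, which is dense in $\widehat V$. So the category of all tame objects has exactly one proper normalized local quotient. The same holds for every odd $m$, because then $V=0$.

## 6. Non-Abelian groups

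Cauchy data for the Yang–Mills equation on $\Sigma$ consist of a connection $a$ and a form $E\in\Omega^2(\Sigma,\operatorname{ad}P)$ with $d_aE=0$. Here $E$ is the pull-back of $*F_A$.

We use the theorem of Chruściel and Shatah [17]: on a four-dimensional globally hyperbolic spacetime, smooth Cauchy data for a compact group have a smooth global development, unique up to gauge. The case of trivial bundles implies the general case. Indeed, each compact set $J^\mp(p)\cap J^\pm(\Sigma)$ is covered in finitely many time steps by developments of small balls, independently of the data. The local solutions patch by uniqueness in temporal gauge.

Since $G$ is connected, $\operatorname{ad}P$ is the sum of the trivial bundle with fibre $\mathfrak z$ and a bundle $\mathfrak s_P$. A solution $A$ therefore has an electric class
$$q(A)=[(*F_A)_{\mathfrak z}]\in H^2(M;\mathfrak z).$$

The next lemma removes the charge obstruction in the semisimple part. The use of curvature to solve the non-Abelian Gauss law has precedents such as [18]. Oh and Tataru [19] give extension results for Yang–Mills data in Euclidean space.

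**Lemma 12.** There is a germ of a connection at $0\in\mathbb R^3$ with the following property. Suppose a connection $a$ on a connected 3-manifold $U$ has this germ at some point, in some chart and trivialization. Then
$$d_a:\Omega^2_c(U,\mathfrak s_P)\to\Omega^3_c(U,\mathfrak s_P)$$
is onto.

*Proof.* Choose a regular element $\xi$ of a Cartan subalgebra of $\mathfrak s$. Choose $\xi'\in\mathfrak s$ with a nonzero component in every root plane. Their common centralizer in $\mathfrak s$ is zero. Taking orthogonal complements for an invariant inner product gives $[\xi,\mathfrak s]+[\xi',\mathfrak s]=\mathfrak s$.

Use the germ $y^1(\xi\,dy^2+\xi'\,dy^3)$. Its curvature at the origin is
$$\xi\,dy^1\wedge dy^2+\xi'\,dy^1\wedge dy^3.$$
The bundle map $b\mapsto[F_a\wedge b]=d_ad_ab$, from 1-forms to 3-forms, is thus onto at the origin. It has a smooth right inverse on a small ball $B$. So every $\rho\in\Omega^3_c(B,\mathfrak s_P)$ has a compactly supported primitive.

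Because $U$ is connected, it is covered by the sets $\phi_1(B)$, where $\phi_t$ ranges over flows of compactly supported vector fields $v$. By a partition of unity, it suffices to treat $\rho$ supported in one such set.

Lift the flow by parallel transport, and put $\rho_t=\phi_t^*\rho$. The covariant Cartan formula gives $\partial_t\rho_t=d_a\iota_v\rho_t$, since $\rho_t$ has top degree. Hence
$$\rho=\rho_1-d_a\int_0^1\iota_v\rho_t\,dt.$$
The integral has compact support, and $\rho_1$ is supported in $B$. ∎

**Proposition 13.** Let $f:\Xi_1\to\Xi_2$ be a morphism. Let $A$ be a solution on $\Xi_1$ with $q(A)\in f^*H^2(M_2;\mathfrak z)$. For every compact $\mathcal K\subset M_1$, there is a solution $A'$ on $\Xi_2$ such that $f^*A'$ is gauge equivalent to $A$ near $\mathcal K$.

*Proof.* Let $(a,E)$ be the data of $A$ on a spacelike Cauchy surface $\Sigma_1$. Choose compact codimension-zero submanifolds $N,N'\subseteq\Sigma_1$ with
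$$J(\mathcal K)\cap\Sigma_1\subset\operatorname{int}N,\qquad N\subset\operatorname{int}N'.$$
Then $\mathcal K\subset D(\operatorname{int}N)$.

By causal compatibility, $f(N')$ is acausal in $M_2$. A compact acausal spacelike submanifold with boundary extends to a spacelike Cauchy surface [14, Theorem 1.1]. So we may regard $N'$ as part of a Cauchy surface $\Sigma_2$ of $M_2$. Choose $\chi\in C_c^\infty(\operatorname{int}N')$ equal to $1$ near $N$.

For the central part, the hypothesis gives a closed $\mathfrak z$-valued form $\omega$ on $M_2$ with $E_{\mathfrak z}-\omega=d\eta$ on $N'$. Put
$$E'_{\mathfrak z}=\omega|_{\Sigma_2}+d(\chi\eta).$$

For the semisimple part, note that $\Sigma_2\setminus N$ has finitely many components. Choose a connection $a'$ on $\Sigma_2$ that equals $a$ near $N$ and has the germ of Lemma 12 at one point of each component. The form $d_{a'}(\chi E_{\mathfrak s})$ has compact support in $\Sigma_2\setminus N$. By Lemma 12, it equals $d_{a'}\sigma$ for some $\sigma$ compactly supported there. Put
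$$E'_{\mathfrak s}=\chi E_{\mathfrak s}-\sigma.$$

The data $(a',E')$ satisfy the constraint and agree with $(a,E)$ near $N$. Let $A'$ be their development. Uniqueness on $D(\operatorname{int}N)\subseteq M_1$ gives the claim. ∎

*Proof of Theorem 4.* Suppose that $\mathfrak z=0$ or that $f_*$ is injective on $H_2$. Then $f^*$ is onto on $H^2(\,\cdot\,;\mathfrak z)$. By Proposition 13, every value taken by an observable $O$ is also taken by $\mathrm{Obs}(f)O$. Hence $\mathrm{Obs}(f)$ is injective.

Otherwise, choose $0\ne x\in\ker f_*$ and $0\ne\lambda\in\mathfrak z^*$. The function $O(A)=\lambda\langle q(A),x\rangle$ belongs to $\mathrm{Obs}(\Xi_1)$ and is killed by $\mathrm{Obs}(f)$. It is nonzero, because any connection together with any closed $\mathfrak z$-valued 2-form gives admissible Cauchy data. ∎

The inclusion into Minkowski space of the Cauchy development of a spherical shell is not injective on $H_2$. So $\mathrm{Obs}$ satisfies the locality axiom on all spacetimes exactly when $G$ is semisimple.

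## References

1. M. Benini, C. Dappiaggi, T.-P. Hack, A. Schenkel, *A C\*-algebra for quantized principal U(1)-connections on globally hyperbolic Lorentzian manifolds*, Commun. Math. Phys. 332 (2014); arXiv:1307.3052.
2. R. Brunetti, K. Fredenhagen, R. Verch, *The generally covariant locality principle*, Commun. Math. Phys. 237 (2003).
3. M. Benini, *Locality in Abelian gauge theories over globally hyperbolic spacetimes*, PhD thesis; arXiv:1503.00131.
4. C. Becker, A. Schenkel, R. J. Szabo, *Differential cohomology and locally covariant quantum field theory*; arXiv:1406.1514.
5. C. Becker, M. Benini, A. Schenkel, R. J. Szabo, *Abelian duality on globally hyperbolic spacetimes*; arXiv:1511.00316.
6. K. Sanders, C. Dappiaggi, T.-P. Hack, *Electromagnetism, local covariance, the Aharonov–Bohm effect and Gauss' law*; arXiv:1211.6420.
7. C. Dappiaggi, B. Lang, *Quantization of Maxwell's equations on curved backgrounds and general local covariance*, Lett. Math. Phys. 101 (2012).
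8. M. Benini, C. Dappiaggi, A. Schenkel, *Quantized Abelian principal connections on Lorentzian manifolds*; arXiv:1303.2515.
9. C. J. Fewster, B. Lang, *Dynamical locality of the free Maxwell field*; arXiv:1403.7083.
10. E. Witten, *Dyons of charge eθ/2π*, Phys. Lett. B 86 (1979).
11. J. Manuceau, M. Sirugue, D. Testard, A. Verbeure, *The smallest C\*-algebra for canonical commutation relations*, Commun. Math. Phys. 32 (1973).
12. S. A. Fulling, F. J. Narcowich, R. M. Wald, *Singularity structure of the two-point function in quantum field theory in curved spacetime, II*, Ann. Phys. 136 (1981).
13. B. O'Neill, *Semi-Riemannian Geometry*, Academic Press, 1983.
14. A. N. Bernal, M. Sánchez, *Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions*; arXiv:gr-qc/0512095.
15. R. Thom, *Quelques propriétés globales des variétés différentiables*, Comment. Math. Helv. 28 (1954).
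16. P. E. Conner, E. E. Floyd, *Differentiable Periodic Maps*, Springer, 1964.
17. P. T. Chruściel, J. Shatah, *Global existence of solutions of the Yang–Mills equations on globally hyperbolic four dimensional Lorentzian manifolds*, Asian J. Math. 1 (1997).
18. P. Majumdar, H. S. Sharatchandra, *General solution of the non-abelian Gauss law and non-abelian analogs of the Hodge decomposition*; arXiv:hep-th/9804128.
19. S.-J. Oh, D. Tataru, *The hyperbolic Yang–Mills equation for connections in an arbitrary topological class*; arXiv:1709.08604.
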